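\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\algt}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\mmod}{/\!\!/\!\!/\!\!/}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Integral orbifold cohomology of hypertoric varieties}
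\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chen--Ruan cohomology ring of every hypertoric orbifold with integer coefficients. It is the cohomology of an explicit differential graded algebra, obtained from the rational presentation of Goldin and Harada by replacing each linear relation with a Clifford generator. Their presentation itself, and the surjectivity of their orbifold Kirwan map, hold over $\Z$ exactly when all isotropy groups are cyclic. Examples show that the Clifford terms are needed, that the integral groups are not determined by the matroid and the isotropy groups, and that surjectivity can fail even over $\Q$ for a linear action of a nonabelian group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the Chen--Ruan cohomology ring \cite{CR} of an arbitrary hypertoric orbifold $M$ with integer coefficients. Such an orbifold is a hyperk\"ahler quotient $T^*\C^n\mmod T$ by a closed subgroup $T$ of the standard torus $T^n$ \cite{BD,HS}. It is specified by the normal vectors $a_1,\dots,a_n\in\Z^d$ of a weighted hyperplane arrangement. Over the integers each twisted sector contributes the cohomology of its classifying space, so the ring detects the structure of the isotropy groups as well as their orders.

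We first recall the rational theory. For connected $T$, Goldin and Harada \cite{GH} proved that the {\bf orbifold Kirwan map}
\begin{equation}\label{eq:kirwan}
\kappa\colon NH_T^{*,\Gamma}(T^*\C^n)\longrightarrow H^*_{CR}(M)
\end{equation}
is onto with coefficients in $\Q$. Its domain is the inertial cohomology of \cite{GHK}, and $\Gamma$ is the group generated by the finite stabilizers. They deduced a presentation
\begin{equation}\label{eq:GH}
H^*_{CR}(M;\Q)\cong(\cR/\cJ)\otimes\Q,\qquad
\cR=\frac{\Z[u_1,\dots,u_n][\{\gamma_t\}_{t\in\Gamma}]}{\cI+\cK+\langle\gamma_1-1\rangle}.
\end{equation}
The ideals $\cI$ and $\cK$ are written out in Section~\ref{sec:main}, and $\cJ$ is generated by the linear forms $\theta_j=\sum_i a_{ij}u_i$. Jiang and Tseng \cite{JT1} independently computed the rational orbifold Chow ring. Goldin and Harada observe that an integral Kirwan surjection would make their argument work over $\Z$, and they leave its existence open.

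Several parts of the integral theory are known. Surjectivity holds for weighted projective spaces, but a product of two of them can have torsion in odd degrees, which is never in the image \cite{GHK,Ho}. Goldin \cite{Go} computed the domain of \eqref{eq:kirwan} over $\Z$ when $T$ is a circle, and its target over $\Q$. Edidin \cite{Ed} identified the integral orbifold \emph{Chow} ring of $M$ with that of a toric stack, a class for which Jiang and Tseng \cite{JT2} give a presentation. Chow rings, however, contain no odd classes. For quotients of moment-angle complexes, Luo, Matsumura and Moore \cite{LMM} expressed the integral cohomology groups as a torsion product, and Franz \cite{Fr} determined the cup product. These last two results apply to the sectors of $M$ one at a time.

Our main theorem gives the whole ring, including the products between sectors. The precise version is Theorem~\ref{thm:main}.

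\begin{theorem}\label{thm:intro-main}
Let $M$ be any hypertoric orbifold. Adjoin to $\cR$ elements $\xi_1,\dots,\xi_d$ of degree one, commuting with $\cR$, subject to
\[
\xi_j^2=\sum_i\binom{a_{ij}}2u_i,\qquad \xi_j\xi_l+\xi_l\xi_j=\sum_i a_{ij}a_{il}u_i\quad(j\ne l),
\]
and put $\dd\xi_j=\theta_j$ and $\dd\cR=0$. The cohomology of the resulting differential graded algebra is isomorphic to $H^*_{CR}(M;\Z)$ as a graded ring.
\end{theorem}

The group $T$ need not be connected, and the theorem holds with any commutative coefficient ring. It settles the question of integral surjectivity as follows.

\begin{theorem}\label{thm:intro-surj}
Let $r$ be the least integer such that every isotropy group of $M$ can be generated by $r$ elements.
\begin{enumerate}
\item The ring $\cR/\cJ$ is a subring and an additive direct summand of $H^*_{CR}(M;\Z)$. If $T$ is connected, it is the image of $\kappa$.
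\item It is all of $H^*_{CR}(M;\Z)$ if and only if $r\le1$. Thus, for connected $T$, the map $\kappa$ is onto over $\Z$ if and only if all isotropy groups are cyclic. If $r\ge2$, then $H^k_{CR}(M;\Z)\ne0$ for all large odd $k$.
\item It is the even-degree part of $H^*_{CR}(M;\Z)$ if and only if $r\le2$.
\item If $r\le 1$ and $m>d$, then $H^{2m}_{CR}(M;\Z)$ has order $\prod_B|\det B|^{|\det B|}$, where $B$ runs over the bases of $\Q^d$ among the $a_i$.
\end{enumerate}
\end{theorem}

When $r\ge2$, Theorem~\ref{thm:intro-main} describes the ring as the cohomology of an explicit algebra, and we do not give a closed list of generators for it. One might hope at least for a combinatorial formula for the groups, like Stapledon's formula for the rational Betti numbers \cite{St}. One might also hope to extend \eqref{eq:kirwan} to linear actions of nonabelian groups. Both hopes fail. Write $T^\sigma\subseteq T^n$ for the coordinate subtorus indexed by $\sigma$.

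\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item There are closed subgroups $T,T'\subset T^{18}$ with $T\cap T^\sigma\cong T'\cap T^\sigma$ for every $\sigma$, whose hypertoric orbifolds have non-isomorphic integral Chen--Ruan cohomology groups.
\item There is a linear action of $K=U(2)\times U(1)$ on $\C^7$, with proper moment map, and a central hyperk\"ahler level set in $T^*\C^7$ on which $K$ acts freely, such that the Kirwan map is not onto in degree two over $\Q$.
\end{enumerate}
\end{theorem}

Part (2) should be compared with the work of McGerty and Nevins, who proved surjectivity for quiver varieties \cite{MN1} and disproved it for $T^*(SL_n\times\C^n)$ \cite{MN2}. Varagnolo and Vasserot \cite[Appendix C]{VV} recently gave a non-surjective Kirwan map in an example of type $G_2$.

The rational argument in \cite{GH} computes all products on $T^*\C^n$ and transports them by $\kappa$. This is not possible for classes outside the image of $\kappa$. Instead we identify the Chen--Ruan product, up to an explicit sign, with a relative cup product on a single open subset of $\C^n$. This is akin to the description of the Chen--Ruan ring of a cotangent orbifold by virtual intersections in \cite{GLSUX}. We then compute the relative cup product by a version of Franz's theorem for pairs. The quadratic expressions in Theorem~\ref{thm:intro-main} are those found by Franz. We prove the version for pairs directly, by a method different from his.

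Sections~\ref{sec:hypertoric} and~\ref{sec:inertial} fix notation. Section~\ref{sec:supports} contains the reduction to relative cup products, and Section~\ref{sec:main} the main theorem. Theorem~\ref{thm:intro-surj} is proved in Section~\ref{sec:surj}. Section~\ref{sec:examples} works out examples and proves Theorem~\ref{thm:limits}. The cochain model for pairs is constructed in the Appendix (Section~\ref{sec:appendix}).

\section{Background: hypertoric varieties}\label{sec:hypertoric}

Write $[n]=\{1,\dots,n\}$. Let $a_i=(a_{i1},\dots,a_{id})\in\Z^d$, for $i\in[n]$, be vectors spanning $\Q^d$. They define a surjection $\beta\colon T^n\to T^d$, and we set $T=\ker\beta$. Every closed subgroup of $T^n$ arises in this way. Let $\lambda_i\in\algt^*$ be the $i$-th coordinate function on the Lie algebra $\algt\subseteq\R^n$. The group $T$ acts on $T^*\C^n$ by $t\cdot(z,w)=(t_iz_i,t_i^{-1}w_i)_i$, with moment maps
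\[
\mu_\R=\tfrac12\sum_i(|z_i|^2-|w_i|^2)\lambda_i,\qquad \mu_\C=\sum_iz_iw_i\lambda_i .
\]
Let $Z$ be the level set of $(\mu_\R,\mu_\C)$ at a regular value $(\alpha,\alpha_\C)$. The {\bf hypertoric orbifold} is $M=[Z/T]$.

Let $\Delta$ be the simplicial complex of subsets $\sigma\subseteq[n]$ for which $\{a_i\}_{i\in\sigma}$ is linearly independent. Its facets are called {\bf bases}. Put $G_\sigma=T\cap T^\sigma$. Then
\[
\sigma\in\Delta\iff G_\sigma\text{ is finite}\iff\{\lambda_i\}_{i\notin\sigma}\text{ spans }\algt^* .
\]
For a simple affine arrangement $\{H_i\}$ with normals $a_i$, as used in \cite{GH}, these conditions say that $\bigcap_{i\in\sigma}H_i\neq\emptyset$. For a basis $B$ we have $G_B\cong\Z^d/\langle a_i:i\in B\rangle$, a group of order $|\det B|$.

The map $(z_i,w_i)\mapsto(\frac12(|z_i|^2-|w_i|^2),z_iw_i)\in\R^3$ is onto, is a submersion away from the origin, and has zero derivative there. Hence a value is regular exactly when
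\begin{equation}\label{eq:regular}
(\alpha,\alpha_\C)\notin\operatorname{span}\{\lambda_i\}_{i\notin\sigma}\otimes\R^3\quad\text{for all }\sigma\notin\Delta .
\end{equation}
It follows that the isotropy groups of $M$ are among the $G_\sigma$ with $\sigma\in\Delta$, and that every $G_B$ occurs. It also follows that
\[
Z[\rho]=\{(z,w)\in Z: z_i=w_i=0\text{ for }i\in\rho\}
\]
is cut out transversely in $Z$, for every $\rho\subseteq[n]$.

The group $Sp(1)$ acts on each quaternionic coordinate $(z_i,w_i)$, commutes with $T^n$, and rotates $\R^3$. By \eqref{eq:regular}, a generic rotation arranges that
\begin{equation}\label{eq:generic}
\alpha_\C\notin\operatorname{span}_\C\{\lambda_i\}_{i\notin\sigma}\quad\text{for all }\sigma\notin\Delta .
\end{equation}
We check in Section~\ref{sec:inertial} that a rotation does not change the ring, and we assume \eqref{eq:generic} from now on.

For a simplicial complex $\Sigma$ on $[n]$, put
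\[
U_\Sigma=\bigl\{z\in\C^n:\{i:z_i=0\}\in\Sigma\bigr\}.
\]
Write $U=U_\Delta$ and $U[\rho]=\{z\in U:z_i=0\text{ for }i\in\rho\}$. The next lemma is a standard consequence of working at a generic complex level.

\begin{lemma}\label{lem:projection}
The projection $\pi(z,w)=z$ maps $Z[\rho]$ to $U[\rho]$ and induces an isomorphism in $T$-equivariant cohomology, with any coefficients.
\end{lemma}

\begin{proof}
Let $Y$ be the set of points of $\mu_\C^{-1}(\alpha_\C)$ with $z_i=w_i=0$ for $i\in\rho$. For $(z,w)\in Y$, the $\lambda_i$ with $z_iw_i\neq0$ span $\algt^*$ by \eqref{eq:generic}. So $z\in U[\rho]$. Conversely, for $z\in U[\rho]$ the linear map $(w_i)_{i\notin\rho}\mapsto\sum z_iw_i\lambda_i$ is onto. Thus $Y\to U[\rho]$ is an equivariant affine bundle.

Let $x\in\algt$ act on $Y$ by $(z_i,w_i)\mapsto(e^{\lambda_i(x)}z_i,e^{-\lambda_i(x)}w_i)$. For $(z,w)\in Y$, the function
\[
x\longmapsto\tfrac14\sum_i\bigl(e^{2\lambda_i(x)}|z_i|^2+e^{-2\lambda_i(x)}|w_i|^2\bigr)-\alpha(x)
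\]
is proper, bounded below, and has positive definite Hessian. Its differential is $\mu_\R(x\cdot(z,w))-\alpha$. Therefore $\algt\times Z[\rho]\to Y$ is an equivariant diffeomorphism.
\end{proof}

\section{Background: integral inertial cohomology}\label{sec:inertial}

Fix a commutative coefficient ring $\kk$, usually omitted from the notation. For $t\in T$ write $t_i=\exp(2\pi\sqrt{-1}\,\ell_i(t))$ with $0\le\ell_i(t)<1$, and put
\[
\sigma(t)=\{i:t_i\ne1\}.
\]
The fixed set $Z^t$ is $Z[\sigma(t)]$. It is nonempty exactly when $\sigma(t)\in\Delta$. Let $\Gamma$ be the finite group generated by the $G_B$.

Let $L_i$ be the equivariant line bundle given by the $i$-th coordinate character, and let $u_i$ be its Euler class. We write $u_\rho=\prod_{i\in\rho}u_i$. The normal bundle of $Z[\rho]$ in $Z$ is $\bigoplus_{i\in\rho}(L_i\oplus L_i^{-1})$, so the age of $t$ is $|\sigma(t)|$. Following \cite{GHK}, the {\bf Chen--Ruan cohomology} with coefficients in $\kk$ is the inertial cohomology of $Z$:
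\[
H^*_{CR}(M;\kk)=\bigoplus_{t\in\Gamma}H_T^{*-2|\sigma(t)|}(Z^t;\kk).
\]
The product of $a\in H^*_T(Z^s)$ and $b\in H^*_T(Z^t)$ is obtained by restricting both classes to $Z^s\cap Z^t$, multiplying by the Euler class of the obstruction bundle, and applying the Gysin map of $j\colon Z^s\cap Z^t\to Z^{st}$. The obstruction bundle is the sum of the normal lines on which the logweights of $s$, $t$ and $(st)^{-1}$ add up to $2$.

To make this explicit, partition $\sigma(s)\cap\sigma(t)$ into three sets $D^0,D^-,D^+$, according as $\ell_i(s)+\ell_i(t)$ is equal to, less than, or greater than $1$. Then
\begin{equation}\label{eq:union}
\sigma(s)\cup\sigma(t)=\sigma(st)\sqcup D^0 .
\end{equation}
The obstruction bundle consists of $L_i$ for $i\in D^+$ and $L_i^{-1}$ for $i\in D^-$. Thus
\begin{equation}\label{eq:smile}
a\smile b=j_*\bigl((-1)^{|D^-|}\,u_{D^-}u_{D^+}\cdot a|_{Z^s\cap Z^t}\cdot b|_{Z^s\cap Z^t}\bigr).
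\end{equation}
The map $j_*$ uses only the orientations of the quaternionic coordinate lines. The connected group $Sp(1)$ preserves these orientations, the submanifolds $Z[\rho]$ and the classes $u_i$. So a rotation of the level induces a ring isomorphism, as claimed above.

We will use the sign
\[
\epsilon(s,t)=(-1)^{|D^0|+|D^-|}=(-1)^{\sum_i\left(\ell_i(s^{-1})+\ell_i(t^{-1})-\ell_i((st)^{-1})\right)}.
\]
The second expression shows that $\epsilon$ is a symmetric $2$-cocycle on $\Gamma$.

Finally, $NH_T^{*,\Gamma}(T^*\C^n)$ is the direct sum over $t\in\Gamma$ of the groups $H_T^*((T^*\C^n)^t)\cong H_T^*(pt)$. The map $\kappa$ is restriction to $Z^t$ on each summand.

\section{Inertial cohomology as cohomology with supports}\label{sec:supports}

Let
\[
\Th_\rho\colon H^*_T(U[\rho])\xrightarrow{\ \cong\ }H_T^{*+2|\rho|}(U,U\setminus U[\rho])
\]
be the Thom isomorphism, and write $U^t=U[\sigma(t)]$. By Lemma~\ref{lem:projection}, the maps $\Th_{\sigma(t)}\circ(\pi^*)^{-1}$ form a degree-preserving isomorphism
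\[
\Phi\colon H^*_{CR}(M)\xrightarrow{\ \cong\ }\bigoplus_{t\in\Gamma}H^*_T(U,U\setminus U^t).
\]
Since $U^s\cap U^t\subseteq U^{st}$, the relative cup product gives a pairing
\begin{equation}\label{eq:cup}
H^*_T(U,U\setminus U^s)\otimes H^*_T(U,U\setminus U^t)\longrightarrow H^*_T(U,U\setminus U^{st}).
\end{equation}

\begin{proposition}\label{prop:supports}
The map $\Phi$ carries the Chen--Ruan product of the sectors $s$ and $t$ to $\epsilon(s,t)$ times the pairing \eqref{eq:cup}.
\end{proposition}

\begin{proof}
Put $\rho=\sigma(s)\cup\sigma(t)$. For $\sigma\subseteq[n]$ let $\tau_\sigma$ be the Thom class of the coordinates $z_i$, $i\in\sigma$. Let $a\in H^*_T(U^s)$ and $b\in H_T^*(U^t)$, and let $c$ be the product of their restrictions to $U[\rho]$.

We first compute the cup product. The set $V=U[\rho]\times\C^\rho$ is an open neighbourhood of $U[\rho]$ in $U$. Let $p\colon V\to U[\rho]$ be the projection. The set $V\cap U^s$ is a vector bundle over $U[\rho]$, so $\Th_{\sigma(s)}(a)$ restricts on $V$ to $p^*(a|_{U[\rho]})\,\tau_{\sigma(s)}$. The same holds for $b$. We have $\tau_{\sigma(s)}\tau_{\sigma(t)}=u_{\sigma(s)\cap\sigma(t)}\tau_\rho$, so excision gives
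\[
\Th_{\sigma(s)}(a)\cup\Th_{\sigma(t)}(b)=\Th_\rho(u_{D^0}u_{D^-}u_{D^+}c).
\]
Let $i\colon U[\rho]\to U^{st}$ be the inclusion. By transitivity of Thom isomorphisms, the image of this class in $H^*_T(U,U\setminus U^{st})$ is
\begin{equation}\label{eq:cupvalue}
\Th_{\sigma(st)}\,i_*(u_{D^0}u_{D^-}u_{D^+}c).
\end{equation}

Next we compare the two Gysin maps. We claim that
\begin{equation}\label{eq:gysin}
j_*\pi^*e=(-1)^{|D^0|}\,\pi^*i_*(u_{D^0}e)\qquad\text{for all }e\in H^*_T(U[\rho]).
\end{equation}
By \eqref{eq:union}, $Z[\rho]$ is the transverse zero set in $Z^{st}$ of the functions $z_k,w_k$ with $k\in D^0$. Let $\hat e\in H^*_T(U^{st},U^{st}\setminus U[\rho])$ be the Thom image of $e$. On the neighbourhood $U[\rho]\times\C^{D^0}$ it is the pullback of $e$ times $\tau_{D^0}$. Let $\tau'$ be the Thom class of the coordinates $w_k$, $k\in D^0$. Then $\pi^*\hat e\cup\tau'$ is the Thom image of $\pi^*e$ in $H_T^*(Z^{st},Z^{st}\setminus Z[\rho])$, as one sees on the preimage of that neighbourhood. When supports are forgotten, $\hat e$ becomes $i_*e$ and $\tau'$ becomes $\prod_{k\in D^0}(-u_k)$. This proves \eqref{eq:gysin}.

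Substituting \eqref{eq:gysin} into \eqref{eq:smile} shows that $\Phi(\pi^*a\smile\pi^*b)$ is $\epsilon(s,t)$ times \eqref{eq:cupvalue}.
\end{proof}

\section{The description of $H^*_{CR}(M;\Z)$}\label{sec:main}

We set up the notation for the main theorem. Give $u_i$ degree $2$ and $\gamma_t$ degree $2|\sigma(t)|$. The ring $\cR$ of \eqref{eq:GH} is defined by the ideals
\begin{align*}
\cI&=\bigl\langle\,\gamma_s\gamma_t-\epsilon(s,t)\,u_{D^0}^2u_{D^-}u_{D^+}\gamma_{st}\ \big|\ s,t\in\Gamma\,\bigr\rangle,\\
\cK&=\bigl\langle\,u_\rho\gamma_t\ \big|\ t\in\Gamma,\ \rho\cap\sigma(t)=\emptyset,\ \rho\cup\sigma(t)\notin\Delta\,\bigr\rangle .
\end{align*}
These are the ideals of \cite[Theorem 5.1]{GH}, taken with integer coefficients. Put
\[
\theta_j=\sum_ia_{ij}u_i,\qquad q_{jj}=\sum_i\binom{a_{ij}}2u_i,\qquad q_{jl}=\sum_ia_{ij}a_{il}u_i\quad(j<l),
\]
where $\binom a2=a(a-1)/2$ for every integer $a$. Let $\cC$ be the {\bf Clifford algebra} over $\Z[u]=\Z[u_1,\dots,u_n]$ with generators $\xi_1,\dots,\xi_d$ of degree one and relations
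\[
\xi_j^2=q_{jj},\qquad\xi_j\xi_l+\xi_l\xi_j=q_{jl}\quad(j<l).
\]
It carries the $\Z[u]$-linear differential with $\dd\xi_j=\theta_j$. The products $\xi_J=\xi_{j_1}\cdots\xi_{j_k}$ with $j_1<\dots<j_k$ form a $\Z[u]$-basis (see Section~\ref{subsec:dual}). In this basis, $\cC$ is the Koszul complex of $\theta_1,\dots,\theta_d$.

\begin{theorem}\label{thm:main}
Let $T\subseteq T^n$ be any closed subgroup, let $M$ be the hyperk\"ahler quotient of $T^*\C^n$ by $T$ at any regular value, and let $\cA=\cR\otimes_{\Z[u]}\cC$. For every commutative ring $\kk$ there is an isomorphism of graded rings
\[
H^*_{CR}(M;\kk)\cong H^*(\cA\otimes\kk,\dd).
\]
It sends the Euler class $u_i$ to the class of $u_i$, and the element $1\in H^0_T(Z^t)$ to the class of $\gamma_t$.
\end{theorem}

Besides Proposition~\ref{prop:supports}, the proof has two ingredients. The first is a description of $\cR$. For a simplicial complex $\Sigma$ on $[n]$, let $I_\Sigma\subseteq\Z[u]$ be the ideal generated by the $u_\rho$ with $\rho\notin\Sigma$, and let $\Z[\Sigma]=\Z[u]/I_\Sigma$. We allow the void complex, for which $I_\Sigma=\Z[u]$ and $U_\Sigma=\emptyset$.

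\begin{lemma}\label{lem:R}
Give $\bigoplus_{t\in\Gamma}\Z[\Delta]\,[t]$ the $\Z[\Delta]$-bilinear product $[s][t]=\epsilon(s,t)[st]$. Then $\gamma_t\mapsto u_{\sigma(t)}[t]$ is a ring isomorphism
\[
\cR\cong\bigoplus_{t\in\Gamma}u_{\sigma(t)}\Z[\Delta]\,[t].
\]
\end{lemma}

\begin{proof}
The product is associative and commutative because $\epsilon$ is a symmetric cocycle. By \eqref{eq:union},
\[
u_{\sigma(s)}u_{\sigma(t)}=u_{D^0}^2u_{D^-}u_{D^+}u_{\sigma(st)} .
\]
So the relations of $\cI$ are respected, and those of $\cK$ clearly are. The relations show that $\cR$ is spanned by the monomials $u^m\gamma_t$ with $\supp(m)\cup\sigma(t)\in\Delta$. These map bijectively to the monomial basis of the right-hand side.
\end{proof}

The second ingredient is proved in the Appendix. For void $\Sigma'$ it is a form of Franz's theorem \cite{Fr}.

\begin{proposition}\label{prop:model}
For simplicial complexes $\Sigma'\subseteq\Sigma$ on $[n]$ there are isomorphisms
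\[
H^*_T(U_\Sigma,U_{\Sigma'};\kk)\cong H^*\bigl((I_{\Sigma'}/I_\Sigma)\otimes_{\Z[u]}\cC\otimes\kk\bigr),
\]
natural for inclusions of pairs. They carry relative cup products to the products induced by multiplication in $\cC$. For the pair $(\C^n,\{z_i\ne0\})$ they carry the Thom class to $u_i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta_t$ consist of the faces of $\Delta$ that do not contain $\sigma(t)$. Then $U\setminus U^t=U_{\Delta_t}$ and $I_{\Delta_t}/I_\Delta=u_{\sigma(t)}\Z[\Delta]$. Proposition~\ref{prop:model} gives
\[
H^*_T(U,U\setminus U^t)\cong H^*\bigl(u_{\sigma(t)}\Z[\Delta]\otimes_{\Z[u]}\cC\otimes\kk\bigr).
\]
Under these isomorphisms the pairing \eqref{eq:cup} is induced by multiplication in $\Z[\Delta]\otimes_{\Z[u]}\cC$. By Proposition~\ref{prop:supports}, the Chen--Ruan product is $\epsilon(s,t)$ times this pairing. By Lemma~\ref{lem:R}, so is the product in $\cA$. Finally, $\Phi$ sends $1\in H_T^0(Z^t)$ to the product of the Thom classes of the $z_i$ with $i\in\sigma(t)$. This corresponds to $u_{\sigma(t)}[t]=\gamma_t$.
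\end{proof}

\begin{remark}
The theorem extends to actions of a compact abelian Lie group $T$ that are not faithful. Choose further characters embedding $T$ in $T^{n'}$, and form $\cC$ from this embedding. Replace $U$ by $U\times\C^{n'-n}$, and $\Delta$ by its join with the simplex on the new indices. Continue to define $\sigma(t)$, $D^0$ and $D^\pm$ using the first $n$ indices only. Multiplying by a vector space does not change the groups in \eqref{eq:cup}, so the same proof applies.
\end{remark}

\section{Surjection in integral inertial cohomology}\label{sec:surj}

In this section $\kk=\Z$. As a complex, $\cA$ is the Koszul complex of $\theta_1,\dots,\theta_d$ on $\cR$. Let $H_j$ be its $j$-th homology, the part represented by cycles involving $j$ of the $\xi$'s. Give $u_i$ and $\xi_j$ {\bf weight} $1$, and $\gamma_t$ weight $|\sigma(t)|$. The differential preserves weight. The weight $m$ part $H_j^{(m)}$ lies in cohomological degree $2m-j$, and
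\begin{equation}\label{eq:split}
H^*_{CR}(M;\Z)=\bigoplus_{j,m}H_j^{(m)},\qquad H_0=\cR/\cJ .
\end{equation}
Recall that $r$ is the largest number of generators needed by any $G_B$.

\begin{proposition}\label{prop:koszul}
\leavevmode
\begin{enumerate}
\item For $j\ge1$ the group $H_j$ is torsion, and it vanishes if $j\ge r$.
\item If $1\le j<r$, then $H_j^{(m)}\neq0$ for all large $m$.
\item For $m>d$ all the groups $H_j^{(m)}$ are finite, and
\[
\prod_j\bigl|H_j^{(m)}\bigr|^{(-1)^j}=\prod_B|G_B|^{|G_B|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The independence complex of a matroid is shellable \cite{Bj}. This means that the bases can be ordered $B_1,B_2,\dots$ so that the faces contained in $B_k$ and in no earlier basis form an interval $\{\sigma:R_k\subseteq\sigma\subseteq B_k\}$. Let $J_k\subseteq\Z[\Delta]$ be the ideal spanned by the monomials whose support lies in none of $B_1,\dots,B_{k-1}$. For a basis $B$, let $S_B=\Z[u]/\langle u_i:i\notin B\rangle$.

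The ideals $J_k$ induce a filtration of $u_{\sigma(t)}\Z[\Delta]$. Its $k$-th quotient is zero unless $\sigma(t)\subseteq B_k$, that is, unless $t\in G_{B_k}$. In that case it is a copy of $S_{B_k}$ generated by $u_{R_k\cup\sigma(t)}$. By Lemma~\ref{lem:R}, $\cR$ therefore has a finite filtration whose quotients are $|G_B|$ copies of $S_B$ for each basis $B$, each generated in weight at most $d$.

We compute the Koszul homology of $S_B$. Put the matrix $(a_{ij})_{i\in B}$ in Smith normal form. After integral changes of basis, $S_B=\Z[v_1,\dots,v_d]$ and $\theta_j=m_jv_j$, where $G_B\cong\bigoplus\Z/m_j$ and at most $r$ of the positive integers $m_j$ exceed $1$. Give both $v_j$ and the $j$-th Koszul generator the $j$-th unit multidegree. In multidegree $0$ the complex is $\Z$. In a multidegree with nonempty support $J$, it is the Koszul complex of the integers $(m_j)_{j\in J}$ over $\Z$. Its $i$-th homology is
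\[
(\Z/g)^{\binom{|J|-1}{i}},\qquad g=\gcd(m_j:j\in J).
\]
This is finite, and it is nonzero only if $i<|J|\le r$. The alternating product of the orders is $m_j$ if $J=\{j\}$, and $1$ if $|J|\ge2$. In each positive weight the alternating product is thus $\prod m_j=|G_B|$. Parts (1) and (3) follow from the long exact sequences of the filtration.

For (2) it suffices to treat the summand $\Z[\Delta]$ of $\cR$. Choose a basis $B$ and a prime $p$ such that $G_B/pG_B$ has dimension $r$. Then $S_B/\langle p,\theta_1,\dots,\theta_d\rangle$ is a polynomial ring over $\F_p$ in $r$ variables. Let $\mathfrak p\subset\Z[\Delta]$ be the kernel of the map onto this ring. As $\dim\Z[\Delta]=d+1$, the prime $\mathfrak p$ has height at most $d+1-r$.

Consider $d$ elements of the maximal ideal of a Noetherian local ring, generating an ideal of grade $h$. Their Koszul homology is nonzero exactly in the degrees $0,\dots,d-h$ \cite[Theorems 17.4 and 17.6]{Ei}. In $\Z[\Delta]_{\mathfrak p}$ we have $h\le d+1-r$, so $(H_j)_{\mathfrak p}\ne0$ for $j\le r-1$.

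Now $H_j$ is a finitely generated graded $\Z[u]$-module. If it vanished in one weight above the weights of its generators, it would be killed by a power of every $u_i$. Some $u_i$ lies outside $\mathfrak p$, so this would force $(H_j)_{\mathfrak p}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-surj}]
By \eqref{eq:split}, $H_0=\cR/\cJ$ is a direct summand. It is a subring because $\cR$ is a subring of $\cA$. If $T$ is connected, $H^*_T(pt)$ is generated by the $u_i$. The image of $\kappa$ is then spanned by the classes $u^m\gamma_t$, so it equals $H_0$. This proves (1).

The odd part of the ring is $H_1\oplus H_3\oplus\cdots$, and the even part is $H_0\oplus H_2\oplus\cdots$. So (2) and (3) follow from parts (1) and (2) of Proposition~\ref{prop:koszul}. Statement (4) follows from part (3).
\end{proof}

Since $H_j$ is torsion for $j\ge1$, tensoring with $\Q$ recovers \eqref{eq:GH}.

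\section{Examples}\label{sec:examples}

\subsection{A quotient with cyclic isotropy}

Take the normal vectors $(1,0)$, $(0,1)$, $(-1,-1)$, $(-1,1)$, as in \cite[Section 6.2]{GH}. Only the basis $\{3,4\}$ has determinant different from $\pm1$, and its isotropy group is $\Z/2$. Put $x=u_3$ and $y=u_4$, so that $u_1=x+y$ and $u_2=x-y$ modulo $\cJ$. Theorem~\ref{thm:intro-surj} gives
\[
H^*_{CR}(M;\Z)\cong\frac{\Z[x,y,\gamma]}{\langle\, xy(x\pm y),\ x(x^2-y^2),\ y(x^2-y^2),\ \gamma(x\pm y),\ \gamma^2-x^2y^2\,\rangle},
\]
with $\deg\gamma=4$. The groups in degrees $0,2,4$ are $\Z,\Z^2,\Z^4$. In every higher even degree the group is $(\Z/2)^2$.

\subsection{Odd classes with nonzero squares}

Take the normal vectors $(2,0)$, $(-1,0)$, $(0,2)$, $(0,-1)$. Then $M$ is the product of two copies of the cotangent bundle of the weighted projective line $\mathbb P(1,2)$, and $r=2$. We have
\begin{gather*}
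\theta_1=2u_1-u_2,\qquad\theta_2=2u_3-u_4,\\
q_{11}=u_1+u_2,\qquad q_{22}=u_3+u_4,\qquad q_{12}=0 .
\end{gather*}
Put $x=u_1$ and $y=u_3$. Let $\gamma,\gamma'$ be the generators of the twisted sectors of the two factors, each of degree $2$. The even part of the ring is
\[
H_0=\Z[x,y,\gamma,\gamma']\big/\langle 2x^2,\,2y^2,\,2x\gamma,\,2y\gamma',\,\gamma^2+x^2,\,\gamma'^2+y^2\rangle .
\]
Each of the four elements $g\in\{xy,\gamma y,x\gamma',\gamma\gamma'\}$ of $\cR$ is killed by $u_2$ and $u_4$. Hence
\[
\psi_g=g\,(y\xi_1-x\xi_2)
\]
is a cocycle of degree $7$, and $2\psi_g=-\dd(g\xi_1\xi_2)$. The complex $\cA$ is the tensor product of the complexes of the two factors. The K\"unneth theorem shows that the odd part $H_1$ is the free $\F_2[x,y]$-module on the four classes $\psi_g$. The action of $\gamma$ and $\gamma'$ is read off from their products with $g$. The remaining products are
\[
\psi_g\psi_h=gh\,(y^2q_{11}+x^2q_{22})=gh\,(xy^2+x^2y).
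\]
All of these are nonzero, as one sees by mapping $H_0$ to $\F_2[x,y]$ with $\gamma\mapsto x$ and $\gamma'\mapsto y$. In the usual Koszul algebra every odd class has square zero. So the Clifford terms cannot be omitted from Theorem~\ref{thm:main}.

\subsection{Torsion that detects a conic}

We prove Theorem~\ref{thm:limits}(1). Let $p\ge11$ be prime and $V=\F_p^3$. Let $v_1,\dots,v_6\in V$ represent points of the projective plane, no three of them collinear. The six points may be chosen on a conic. They may also be chosen on no conic: five points on a smooth conic determine ten lines, and at least $p^2-10(p-1)>0$ points lie on neither the conic nor these lines.

Let $T$ be the (disconnected) group with character group $\Z^6\oplus V$, and let $e_1,\dots,e_6$ be the basis of $\Z^6$. Let $T$ act on $\C^{18}$ by the six triples of characters
\[
e_i,\qquad pe_i+v_i,\qquad pe_i+v_i .
\]
These generate the character group, so $T\subset T^{18}$ and $d=12$. The faces of $\Delta$ are the sets containing none of the six triples.

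\emph{The groups $G_\sigma$ do not depend on the configuration.} The character group of $G_\sigma$ is obtained by killing the characters not indexed by $\sigma$. Let $I$ be the set of $i$ for which both $e_i$ and $pe_i+v_i$ are killed. Let $I'$ be the set for which only $pe_i+v_i$ is killed, and $I''$ the set for which neither is. The quotient is $\Z^{I''}\oplus Q$, where $p^2Q=0$ and
\[
|Q|=p^{|I'|+3-\min(3,|I|)},\qquad|Q/pQ|=p^{|I'|+3-\min(3,|I|+|I'|)} .
\]
These numbers determine $Q$. By inclusion--exclusion, the number of $t$ with $\sigma(t)$ equal to a given face is also independent of the configuration.

\emph{The cohomology does.} We apply Theorem~\ref{thm:main} with $\kk=\F_p$. Denote the variables of the $i$-th triple by $x_i,y_i,y_i'$. The $\theta_j$ form a basis of the lattice of relations among the characters. We take the six forms $y_i-y_i'$, together with the forms $\sum c_i(y_i-px_i)$ for $c$ in a basis of $\ker(\Z^6\to V)$. For a suitable basis, three of the latter vanish modulo $p$. The other three then generate the kernel of the map $\F_p[y_1,\dots,y_6]\to\Sym V$ with $y_i\mapsto v_i$.

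In a nonzero sector, $\sigma(t)$ meets each triple in $\emptyset$, $\{x_i\}$ or $\{y_i,y_i'\}$. The $t$-summand of $\cR\otimes\F_p$ is a tensor product over $i$, on which the $y_i-y_i'$ form a regular sequence. After dividing by them, the $i$-th factor is, up to a shift,
\[
\F_p[x_i,y_i]/\langle x_iy_i^2\rangle,\qquad\F_p[x_i,y_i]/\langle y_i^2\rangle,\qquad\text{or}\qquad\F_p[y_i].
\]
As an $\F_p[y_i]$-module, each of these is a direct sum of shifted copies of $\F_p[y_i]$ and $\F_p[y_i]/\langle y_i^2\rangle$. For $J\subseteq[6]$, let $P_J$ be the Poincar\'e series of
\[
\operatorname{Tor}^{\F_p[y]}\bigl(\F_p[y]/\langle y_i^2:i\in J\rangle,\ \Sym V\bigr),
\]
graded by cohomological degree. This is the Koszul homology of the quadrics $(v_i^2)_{i\in J}$ on $\Sym V$. The Poincar\'e series of $H^*_{CR}(M;\F_p)$ is therefore $\sum_Jg_JP_J$, where the power series $g_J$ have nonnegative coefficients and do not depend on the configuration. The untwisted sector shows that $g_{[6]}\ne0$.

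For $|J|\le4$ all choices of the points are projectively equivalent, so $P_J$ is constant. For $|J|=5$ the squares $v_i^2$ are a basis of the hyperplane in $\Sym^2V$ annihilated by the smooth conic through the five points. All smooth conics over $\F_p$ are projectively equivalent, so $P_J$ is again constant. The coefficient of $P_{[6]}$ in degree $3$ is the dimension of the space of linear relations among the six squares. It is $1$ if the points lie on a conic and $0$ otherwise.

The two configurations thus have different Betti numbers modulo $p$. By the universal coefficient theorem, their integral groups differ.\qed

\subsection{A nonabelian quotient}

We prove Theorem~\ref{thm:limits}(2). The example is adapted from the description of the nilpotent cone of $\mathfrak{so}_4$ as a quotient in \cite{KP}. Let $K=U(2)\times U(1)$, and let its complexification $G$ act on $M_2(\C)\oplus\C^2\oplus\C$ by
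\[
(g,s)\cdot(X,v,z)=(gX,\ sgv,\ \det(g)z).
\]
Scalar matrices act with positive weights, so the moment map on this space is proper. Let $(Y,\phi,w)$ be the cotangent variables, with $\phi$ a row vector. Consider the central level set $N$ of the complex moment map given by
\[
XY+v\phi+zw\,\mathrm{Id}=2\,\mathrm{Id},\qquad\phi v=1 .
\]
Put $c=2-zw$. Since $v\phi$ is an idempotent of rank one, $XY$ has the distinct eigenvalues $c-1$ and $c$. So does $YX$. Hence $YX-(c-1)\mathrm{Id}$ defines a $G$-invariant map from $N$ to the space $O\simeq S^2$ of rank one idempotents. This map is equivariant for the commuting action $(X,Y)\mapsto(Xh^{-1},hY)$ of $GL_2(\C)$, which is transitive on $O$.

Consider the fibre over $\diag(0,1)$. Using $G$, we may arrange that $v$ and $\phi^{\mathsf T}$ are the first standard basis vector. This leaves a residual group $(\C^*)^2$. Now $XY=YX=\diag(c-1,c)$, so $X$ and $Y$ commute with this matrix and are diagonal. The equations become
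\[
x_1y_1+zw=1,\qquad x_2y_2+zw=2,
\]
and $(\C^*)^2$ acts on $x_1,x_2,z$ with weights $(1,0),(0,1),(1,1)$. At most one of $x_1y_1$, $x_2y_2$, $zw$ vanishes, so this action is free. The quotient is the smooth hypertoric surface with normal vectors $1,1,-1$. Its Betti numbers are $b_0=1$, $b_2=2$, and zero otherwise.

It follows that $G$ acts freely on $N$, and that $N/G$ is a fibre bundle over $O$ with this surface as fibre. Thus $b_2(N/G)=3$. All orbits in the affine variety $N$ are closed, since they have the same dimension. By the Kempf--Ness theorem \cite{KN}, $N/G$ is the hyperk\"ahler quotient $(N\cap\mu_\R^{-1}(0))/K$. But $H^2_K(pt;\Q)$ has dimension $2$, so the Kirwan map is not onto.\qed

\section{Appendix: a cochain model for pairs}\label{sec:appendix}

We prove Proposition~\ref{prop:model}. The method combines a resolution in the style of Tate \cite{Ta} with acyclic models. Throughout, $C(\,\cdot\,)$ denotes normalized singular chains over $\Z$. We use the Koszul sign rule, and $\dd\varphi=-(-1)^{|\varphi|}\varphi\circ\partial$ for cochains.

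\subsection{The spaces}

Consider the abelian Lie group
\[
L=\{(t,x)\in T^n\times\R^d:\beta(t)=\exp(2\pi\sqrt{-1}\,x)\}.
\]
It covers $T^n$ with kernel $\Z^d$, and it maps onto $\R^d$ with kernel $T$. It acts on $\C^n$ through $T^n$, and freely on the contractible space $E=(S^\infty)^n\times\R^d$. The quotient
\[
X_\Sigma=(E\times U_\Sigma)/L=((S^\infty)^n\times U_\Sigma)/T
\]
is the Borel construction of $U_\Sigma$.

For $\sigma\subseteq[n]$, let $X_\sigma$ be the space associated with the full simplex on $\sigma$. Let $L_\sigma\subseteq L$ be the preimage of $T^\sigma$. It acts freely on the contractible space
\[
E_\sigma=E\times\C^\sigma\times\{1\}^{[n]\setminus\sigma}.
\]
The map $E_\sigma/L_\sigma\to X_\sigma$ is a homotopy equivalence, because $\C^\sigma\times(\C^*)^{[n]\setminus\sigma}$ retracts equivariantly onto $\C^\sigma\times(S^1)^{[n]\setminus\sigma}$. All these objects increase with $\sigma$.

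\subsection{The resolution}

With the shuffle product and the Alexander--Whitney diagonal, $C(L_\sigma)$ is a graded-commutative differential graded bialgebra. Define
\[
A_\sigma=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]\otimes\Lambda(e_i:i\in\sigma),\qquad|e_i|=1,\qquad\partial e_i=x^{a_i}-1 .
\]
Send $x^m$ to the point $(1,m)\in L$. Send $e_i$ to the lift, starting at the identity, of the $i$-th coordinate circle of $T^n$. This defines a map $A_\sigma\to C(L_\sigma)$ of differential graded algebras. It is a quasi-isomorphism, since $A_\sigma$ is the cellular chain complex of the covering $L_\sigma\to T^\sigma$. It respects diagonals if we put
\[
\delta x^m=x^m\otimes x^m,\qquad\delta e_i=1\otimes e_i+e_i\otimes x^{a_i}.
\]

Adjoin exterior variables $\eta_1,\dots,\eta_d$ of degree one with $\partial\eta_j=x_j-1$. Think of $x^m\eta_j$ as an edge of the lattice $\Z^d$. For each $i$, take the lattice path from $0$ to $a_i$ that makes $|a_{i1}|$ steps along the first axis, then $|a_{i2}|$ along the second, and so on. Write it as $F_i=\sum_kF_{ik}$. Each step $F_{ik}$ is $x^m\eta_j$ or $-x^m\eta_j$, and in the second case we call it {\bf backward}. We have $\partial F_i=x^{a_i}-1$.

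Finally adjoin divided power variables $\omega_i$ of degree two, for $i\in\sigma$, with $\partial\omega_i=e_i-F_i$. Call the resulting algebra $P_\sigma$. It is free over $A_\sigma$ on the elements
\[
\eta_J\,\omega^{(m)},\qquad J\subseteq[d],\quad\supp(m)\subseteq\sigma .
\]
In terms of the variables $e_i-F_i$, it is the tensor product of the Koszul complex of the $x_j-1$ with the complexes $\Lambda(e_i-F_i)\otimes\Z\{\omega_i^{(k)}:k\geq 0\}$. Each factor has homology $\Z$ in degree zero, and hence so does $P_\sigma$.

\begin{lemma}\label{lem:acyclic}
Let $Q_\sigma$ be nonnegatively graded differential $A_\sigma$-modules, with compatible maps for inclusions of subsets and compatible $A_\sigma$-linear quasi-isomorphisms $Q_\sigma\to\Z$. There is a compatible family of $A_\sigma$-linear chain maps $P_\sigma\to Q_\sigma$ over $\Z$. Any two such families are joined by a compatible family of $A_\sigma$-linear homotopies.
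\end{lemma}

\begin{proof}
Let $b=\eta_J\omega^{(m)}$ and $\sigma=\supp(m)$. Then $\partial b$ is an $A_\sigma$-linear combination of basis elements of $P_\sigma$ of lower degree. By induction on degree, acyclicity lets us choose the value of the map, or of the homotopy, on $b$ inside $Q_\sigma$. Use the image of this value for all larger subsets.
\end{proof}

The lemma gives compatible maps $f\colon P_\sigma\to C(E_\sigma)$. Put $\bar P_\sigma=\Z\otimes_{A_\sigma}P_\sigma$. This is the free abelian group on the $\eta_J\omega^{(m)}$, with
\[
\partial\eta_j=0,\qquad\partial\omega_i=-\sum_ja_{ij}\eta_j .
\]
The map $f$ descends to $\bar f\colon\bar P_\sigma\to C(X_\sigma)$.

We use Moore's theorem: for a principal $G$-bundle $Y\to Y/G$, the natural map $\Z\otimes^{\mathbf L}_{C(G)}C(Y)\to C(Y/G)$ is a quasi-isomorphism (see \cite[\S8]{FHT}). Since $C(L_\sigma)\otimes_{A_\sigma}P_\sigma\to C(E_\sigma)$ is a semifree resolution, $\bar f$ is a quasi-isomorphism for each $\sigma$.

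Let $\bar P=\bar P_{[n]}$, and let $\bar P_\Sigma$ be the sum of the subcomplexes $\bar P_\sigma$ with $\sigma\in\Sigma$. Both $\Sigma\mapsto\bar P_\Sigma$ and $\Sigma\mapsto X_\Sigma$ respect unions and intersections, and the $X_\Sigma$ are open. By Mayer--Vietoris and induction on the number of faces, $\bar f\colon\bar P_\Sigma\to C(X_\Sigma)$ is a quasi-isomorphism. Hence so is
\begin{equation}\label{eq:pairs}
\bar P_\Sigma/\bar P_{\Sigma'}\longrightarrow C(X_\Sigma,X_{\Sigma'}).
\end{equation}
These complexes are free and bounded below, so \eqref{eq:pairs} induces an isomorphism in cohomology with any coefficients.

\subsection{The diagonal}

Extend $\delta$ multiplicatively by $\delta\eta_j=1\otimes\eta_j+\eta_j\otimes x_j$. Put
\[
h_i=-\sum_{k<l}F_{ik}\otimes F_{il}-\sum_{k\text{ backward}}F_{ik}\otimes F_{ik}.
\]
We claim that
\begin{equation}\label{eq:h}
\partial h_i=1\otimes F_i+F_i\otimes x^{a_i}-\delta F_i .
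\end{equation}
Let $y_0=1,y_1,y_2,\dots$ be the vertices of the path, so that $\partial F_{ik}=y_k-y_{k-1}$. Put $S_k=y_{k-1}\otimes F_{ik}+F_{ik}\otimes y_k$. For a forward step, $\delta F_{ik}=S_k$. For a backward step, $\delta F_{ik}=S_k+\partial(F_{ik}\otimes F_{ik})$. Telescoping gives
\[
\partial\sum_{k<l}F_{ik}\otimes F_{il}=\sum_kS_k-1\otimes F_i-F_i\otimes x^{a_i},
\]
and \eqref{eq:h} follows.

We now define
\[
\delta\omega_i=1\otimes\omega_i+\omega_i\otimes x^{a_i}+h_i,\qquad\delta\omega_i^{(k)}=(\delta\omega_i)^k/k! .
\]
The last expression is integral, because each term of $h_i$ has square zero. By \eqref{eq:h}, $\delta\colon P_\sigma\to P_\sigma\otimes P_\sigma$ is a chain map. It is an algebra map extending the diagonal of $A_\sigma$, and it is compatible with inclusions.

On $\bar P$ it induces an algebra map $\bar\delta$ for which the $\eta_j$ are primitive and
\begin{equation}\label{eq:bardelta}
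\bar\delta\omega_i=1\otimes\omega_i+\omega_i\otimes1-\sum_j\binom{a_{ij}}2\eta_j\otimes\eta_j-\sum_{j<l}a_{ij}a_{il}\,\eta_j\otimes\eta_l .
\end{equation}
For $a_{ij}=-b<0$, the count here is $\binom b2+b=\binom{-b}2$. The map $\bar\delta$ is counital and coassociative, as one checks on the generators $\eta_j,\omega_i$ of $\bar P\otimes\Q$.

\subsection{The dual algebra}\label{subsec:dual}

The graded dual $\bar P^*$ is thus a differential graded algebra. Using the dual of the monomial basis, put $u_i=\omega_i^*$ and $\xi_j=-\eta_j^*$. Then $\dd u_i=0$ and $\dd\xi_j=\theta_j$.

These elements are primitive: they vanish on products of two elements of positive degree. Their graded commutators are primitive too, and so are determined by their values on the $\eta_j$ and $\omega_i$. For degree reasons the $u_i$ are central. Evaluating on \eqref{eq:bardelta} gives $\xi_j\xi_l+\xi_l\xi_j=q_{jl}$ for $j<l$, and $2\xi_j^2=2q_{jj}$. As $\bar P^*$ is torsion-free, we obtain a map of differential graded algebras $\cC\to\bar P^*$.

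Multiplication by $u_i$ is the transpose of the derivation $(1\otimes u_i)\bar\delta$. This derivation sends $\omega_i^{(k)}$ to $\omega_i^{(k-1)}$ and kills the other generators. Hence
\[
(\eta_J)^*u^m=(\eta_J\omega^{(m)})^* .
\]
So $\bar P^*$ is a free $\Z[u]$-module of rank $2^d$, and the annihilator of $\bar P_\Sigma$ is $I_\Sigma\bar P^*$. Modulo the $u_i$, the algebra $\bar P^*$ is the exterior algebra on the $\xi_j$. By the graded Nakayama lemma, the ordered products $\xi_J$ form a $\Z[u]$-basis of $\bar P^*$. They also span $\cC$, so $\cC\cong\bar P^*$.

Dualizing \eqref{eq:pairs} now gives the natural isomorphisms of Proposition~\ref{prop:model}.

\subsection{Products and Thom classes}

Apply Lemma~\ref{lem:acyclic} to $Q_\sigma=C(E_\sigma)\otimes C(E_\sigma)$, with $A_\sigma$ acting through its diagonal. It gives a compatible $A_\sigma$-linear homotopy between $(f\otimes f)\delta$ and the composite of $f$ with the Alexander--Whitney diagonal. After projection to $C(X_\sigma)\otimes C(X_\sigma)$, the algebra $A_\sigma$ acts through its augmentation. So the homotopy descends to a map $\bar H$ on $\bar P$ with
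\[
\bar H(\bar P_\sigma)\subseteq C(X_\sigma)\otimes C(X_\sigma)\quad\text{for all }\sigma .
\]
Let $\varphi$ and $\psi$ be cocycles on $X_\Sigma$ vanishing on $X_{\Sigma'}$ and $X_{\Sigma''}$ respectively. On $\bar P_\Sigma$ we have
\[
\bar f^*(\varphi\cup\psi)-\bar f^*\varphi\cdot\bar f^*\psi=\pm\,\dd\bigl((\varphi\otimes\psi)\bar H\bigr).
\]
The cochain $(\varphi\otimes\psi)\bar H$ vanishes on $\bar P_{\Sigma'}+\bar P_{\Sigma''}=\bar P_{\Sigma'\cup\Sigma''}$. This proves the assertion about relative cup products.

Finally, the complex for the pair $(\C^n,\{z_i\ne0\})$ is $u_i\cC$, whose part of degree two is $\Z u_i$. Project $f(\omega_i)$ to the $i$-th coordinate line. The resulting chain has the positively oriented unit circle as its boundary, because $\partial\omega_i=e_i-F_i$ and $f(F_i)$ projects to the point $1$. So the Thom class takes the value $1$ on $\bar f(\omega_i)$, and it corresponds to $u_i$. This completes the proof of Proposition~\ref{prop:model}.\qed

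\end{document}
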